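\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\Fact}{\operatorname{Fact}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\Id}{\mathrm{Id}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\X{\mathsf{X}}

\title{Sofic-Dyck shifts by trimming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sofic-Dyck shift, Dyck automaton, visibly pushdown language,
  trimming, symbolic dynamics, zeta function}

\begin{document}

\begin{abstract}
B\'eal, Blockelet and Dima proved that a shift is sofic-Dyck exactly when
its blocks form a visibly pushdown language. We give a short proof in which
both implications come from one lemma on extending paths. It uses no grammar
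and no pumping lemma. We also give a short derivation of their formula for
the zeta function, with a correction to the definition of its matrices.
\end{abstract}

\maketitle

\section{Introduction}

A sofic shift is read off the bi-infinite paths of a finite labeled graph,
and a shift is sofic exactly when its blocks form a regular language
\cite{LM}. Both implications are proved by trimming, that is, by deleting
useless states and edges. If one keeps only what lies on bi-infinite paths,
the finite paths spell the blocks of the shift. If one keeps only what lies
on the accepting paths of an automaton, they spell the factors of its
language.

The Dyck shifts of Krieger \cite{Krieger} and the Markov-Dyck shifts (see
\cite{KM}) impose matching conditions on brackets, and are in general not
sofic. B\'eal, Blockelet and Dima \cite{BBD} placed all these examples in
the class of sofic-Dyck shifts, presented by labeled graphs with a matching
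relation on the edges. Their main theorem \cite[Theorem~1]{BBD} extends the
characterization above to this class. The regular languages are replaced by
the visibly pushdown languages of Mehlhorn \cite{Mehlhorn} and of Alur and
Madhusudan \cite{AM}.

The difficulty is that deleting useless edges no longer suffices, and the
proof in \cite{BBD} turns to grammars. To isolate the words which extend on
both sides, it adds marker rules to a grammar, applies an iterated pumping
lemma from \cite{CY} twice within a case analysis, and removes the markers
by closure properties. The converse is a separate construction with two
inductions. We are not aware of a later simplification.

In this paper, we show that the proof for sofic shifts works after one
change. Before trimming, we write next to each state the two states in which
the current level of brackets begins and ends. A single lemma on extending
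paths (Lemma~\ref{lemma.extension}) then gives both implications. The only
outside fact used is K\"onig's lemma. The converse no longer needs the
language to be extensible, and an automaton for the blocks can be computed
in polynomial time.

Recording the ends of a level is an old idea. It underlies the triple
construction which turns a pushdown automaton into a grammar. The work
closest to ours is that of Caralp, Reynier and Talbot \cite{CRT}, who use
information of this kind to trim visibly pushdown automata on finite words.
Our contribution is to read the trimmed automaton off an arbitrary set of
paths. This treats finite and bi-infinite paths together, and the proof
never has to determine which paths extend. Presentations in which every
finite admissible path is labeled by a block are called normalized in
\cite{BBD2}, where their existence is attributed to an early version of
\cite{BBD}. In ours, the path itself extends.

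In a second part, which is independent of the trimming, we turn to the other
result of \cite{BBD}, a formula for the zeta function which extends those of
Keller \cite{Keller} and of Krieger and Matsumoto \cite{KM} (see also
\cite{BD}). Like \cite{BBD}, we use the signed matrices of Manning and Bowen
(see \cite[Section~6.4]{LM} and \cite{BR}). We replace the encoding of
periodic points by circular codes with the logarithmic derivative of a
factorization of the free monoid, an idea which goes back to Spitzer
\cite{Spitzer} and Sch\"utzenberger \cite{Schutz}. The signed matrices have
to be defined slightly differently from \cite{BBD}, as
Example~\ref{example.zeta} shows.

All references to \cite{BBD} are to its arXiv version.

\section{Shifts}

Let $A$ be a finite alphabet. For $F\subseteq A^*$, let $\X_F$ be the set of
sequences in $A^\Z$ with no factor in $F$. Sets of this form are called
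\emph{shifts}. The finite factors of the sequences of a shift $X$ are its
\emph{blocks}, and they form the set $\B(X)$.

For $L\subseteq A^*$, we write $\Fact(L)$ for the set of factors of words of
$L$, and call $L$ \emph{factorial} when $\Fact(L)=L$. We write $\B^{-1}(L)$
for the shift of all sequences whose finite factors lie in $L$.

\section{Sofic-Dyck shifts}

From now on $A=A_c\sqcup A_r\sqcup A_i$ is divided into \emph{calls},
\emph{returns} and \emph{internal} letters. Calls are opening brackets and
returns are closing brackets. The \emph{Dyck words} are defined recursively
as the products, possibly empty, of \emph{primes}, a prime being an internal
letter or a word $awb$ with $a\in A_c$, $b\in A_r$ and $w$ a Dyck word.

In a finite or infinite word, a return \emph{closes} an earlier call if the
factor between them is a Dyck word. A call or a return which belongs to no
such pair is \emph{open} in that word. This is the usual pairing of
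brackets. In particular, the open returns of a finite word precede its open
calls, and the open letters cut the word into Dyck factors. We use the same
terms for the edges of a path, according to their labels.

A \emph{Dyck automaton} $\A=(Q,E,M)$ consists of a finite set $Q$ of states,
a set $E\subseteq Q\times A\times Q$ of edges, and a set $M$ of
\emph{matched pairs} $(e,f)$, where $e$ is a call edge and $f$ a return
edge. The source and target of an edge $e$ are $s(e)$ and $t(e)$. A finite
or infinite path is \emph{admissible} if $(e,f)\in M$ whenever $f$ closes
$e$ in it. A \emph{Dyck path} is an admissible path labeled by a Dyck word.
If $\pi$ and $\tau$ are consecutive admissible paths, then $\pi\tau$ is
admissible as soon as $\pi$ has no open call or $\tau$ has no open return.

The labels of the bi-infinite admissible paths form the \emph{sofic-Dyck
shift} $\X(\A)$ \emph{presented} by $\A$. For $I,T\subseteq Q$, let
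$L(\A,I,T)$ be the set of labels of the finite admissible paths from $I$ to
$T$, and let $L(\A)=L(\A,Q,Q)$. We need the usual compactness argument, as
in \cite[Lemma~1]{BBD}.

\begin{lemma}\label{lemma.compact}
Every Dyck automaton satisfies $\X(\A)=\B^{-1}(L(\A))$.
\end{lemma}
\begin{proof}
A path is admissible if and only if its finite factors are. This gives one
inclusion. If $x\in\B^{-1}(L(\A))$, the admissible paths labeled by the
words $x_{-n}\cdots x_n$ form a forest with finite nonempty levels, the
parent of a path being obtained by removing its first and last edges. By
K\"onig's lemma there is an infinite branch. It defines an admissible path
labeled by $x$.
\end{proof}

\section{Trimmed presentations}

We begin with an example of the obstacle.

\begin{example}\label{example.trim}
Take calls $a,a'$, a return $b$, internal letters $i,j$, and the six edges
\[
0\xrightarrow{a}1\xrightarrow{i}2\xrightarrow{b}0,\qquad
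0\xrightarrow{a'}1\xrightarrow{j}3\xrightarrow{b}0.
\]
Match the first edge of each of these two cycles with its last edge. Every
edge and every matched pair is used by a bi-infinite admissible path. Yet
$aj$ labels an admissible path and is not a block. State $1$ ought to
record whether its level will end in state $2$ or in state $3$.
\end{example}

Let $\A$ be a Dyck automaton and let $S$ be any set of finite or bi-infinite
admissible paths of $\A$. A \emph{position} of a path is one of its visits
to a state. It cuts the path into a left part and a right part, possibly of
length zero. The \emph{frame} of the position is the pair $(p,r)$, where
\begin{itemize}
\item $p$ is the target of the last open call of the left part,
\item $r$ is the source of the first open return of the right part.
\end{itemize}
Here each part is regarded as a path by itself, and we put $p=\infty$
(resp.\ $r=\infty$) if there is no such edge.

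We \emph{annotate} each path of $S$ by replacing the state $q$ at every
position with the triple $(p,q,r)$, where $(p,r)$ is the frame of that
position. We also call $(p,r)$ the frame of this triple. Left and right
parts of annotated paths are called \emph{heads} and \emph{tails}. Since a
Dyck factor neither creates nor closes open brackets, annotated paths have
the following two properties.
\begin{itemize}
\item[(F1)] Two positions separated by a Dyck factor have the same frame.
\item[(F2)] Let a tail start with frame $(p,r)$. If $r=\infty$, it has no
  open return. Otherwise it begins with a Dyck path ending in $(p,r,r)$,
  followed by a return edge.
\end{itemize}

The \emph{trimmed automaton} $\A_S$ has as states and edges those which
occur in annotated paths. A pair $(e,f)$ is matched in $\A_S$ if $f$ closes
$e$ in some annotated path. There are at most $|Q|(|Q|+1)^2$ states. By
definition, annotated paths are admissible in $\A_S$, and erasing the frames
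sends admissible paths of $\A_S$ to admissible paths of $\A$. In
Example~\ref{example.trim}, with $S$ the set of bi-infinite admissible
paths, state $1$ splits into $(1,1,2)$ and $(1,1,3)$, and $aj$ no longer
labels a path.

\begin{lemma}\label{lemma.extension}
Every finite admissible path $\pi$ of $\A_S$ extends on the right to an
admissible path which ends with a tail. It also extends on the left to an
admissible path which begins with a head.
\end{lemma}
\begin{proof}
The two statements are exchanged by reversing all paths and swapping calls
with returns, so we prove the first one.

Observe that the two ends of a Dyck path of $\A_S$ have the same frame.
Indeed, such a path is a product of internal edges and of paths $e\cdots f$
with $(e,f)$ matched. For each of these, apply (F1) to an annotated path
which contains the edge, or in which $f$ closes $e$.

We use induction on the number of open calls of $\pi$. Let $(p,q,r)$ be the
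last state of $\pi$, and choose a tail $\tau$ starting in this state. If
$\pi$ has no open call, or if $r=\infty$, then $\pi\tau$ is admissible and
we are done.

Otherwise, let $e$ be the last open call of $\pi$. It is followed in $\pi$
by a Dyck path, so $t(e)$ has frame $(p,r)$. We apply (F2) twice. Applied to
$\tau$, it gives a Dyck path $\delta$ from $(p,q,r)$ to $(p,r,r)$. Applied
to the tail after $e$ in an annotated path containing $e$, it gives an edge
$f$ which starts in $(p,r,r)$ and is matched with $e$. Thus $\pi\delta f$ is
a path in which $f$ closes $e$. It is admissible and has fewer open calls
than $\pi$, so the induction hypothesis applies to it.
\end{proof}

\begin{proposition}\label{proposition.trim}
Let $\A$ be a Dyck automaton.
\begin{itemize}
\item[(a)] If $S$ is the set of its bi-infinite admissible paths, then
  $L(\A_S)=\B(\X(\A))$.
\item[(b)] If $S$ is the set of its finite admissible paths from $I$ to $T$,
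  then $L(\A_S)=\Fact(L(\A,I,T))$.
\end{itemize}
\end{proposition}
\begin{proof}
The inclusions $\supseteq$ hold because annotated paths are admissible.
Conversely, let $\pi$ be a finite admissible path of $\A_S$.

In case (a), heads and tails are infinite. By Lemma~\ref{lemma.extension},
any finite admissible path can therefore be lengthened by one edge on either
side and remain admissible. Alternating sides, we extend $\pi$ to a
bi-infinite admissible path.

In case (b), heads and tails are finite. Applying
Lemma~\ref{lemma.extension} on the right and then on the left, we extend
$\pi$ to a finite admissible path which begins with a head and ends with a
tail.

In both cases, erasing the frames gives a path of $S$ whose label contains
the label of $\pi$.
\end{proof}

\section{Visibly pushdown shifts}

A \emph{visibly pushdown automaton} \cite{AM} has a finite set $Q$ of
states, sets $I,T\subseteq Q$ of initial and final states, and a finite
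stack alphabet $\Gamma$ with a bottom symbol $\bot$. Its transitions from
$p$ to $q$ are of three kinds.
\begin{itemize}
\item A transition $(p,i,q)$ reads $i\in A_i$ and leaves the stack alone.
\item A transition $(p,a,q,\gamma)$ reads $a\in A_c$ and pushes
  $\gamma\neq\bot$.
\item A transition $(p,b,\gamma,q)$ reads $b\in A_r$ when the top symbol is
  $\gamma$, and pops it unless $\gamma=\bot$.
\end{itemize}
Runs start in $I$ with stack $\bot$. They accept if they end in $T$, with
any stack. The languages accepted in this way are the \emph{visibly pushdown
languages}. The next statement is a routine change of notation, close to the
passage between these automata and nested word automata in \cite{AM2}.

\begin{proposition}\label{proposition.translation}
The visibly pushdown languages are the languages $L(\A,I,T)$, where $\A$ is
a Dyck automaton.
\end{proposition}
\begin{proof}
To accept $L(\A,I,T)$, follow the edges of $\A$, push each call edge, and
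allow a return edge $f$ when the top symbol is $\bot$ or an edge matched
with $f$.

Conversely, given a visibly pushdown automaton, let $\A$ have the states
$Q\times\Gamma$ and all edges
\begin{align*}
(p,\gamma)&\xrightarrow{i}(q,\gamma)
  &&\text{with $(p,i,q)$ a transition},\\
(p,\gamma)&\xrightarrow{a}(q,\gamma')
  &&\text{with $(p,a,q,\gamma')$ a transition},\\
(p,\gamma)&\xrightarrow{b}(q,\gamma')
  &&\text{with $(p,b,\gamma,q)$ a transition, and $\gamma'=\bot$ if
    $\gamma=\bot$}.
\end{align*}
Match a call edge $e$ with a return edge $f$ when $s(e)$ and $t(f)$ carry
the same stack symbol. Recording the state and the top symbol turns a run
into an admissible path starting in $I\times\{\bot\}$. By induction on the
length, every such path comes from a run: the stack consists of the symbols
carried by the sources of the open calls, followed by the symbol carried by
the last state. Hence the accepted language is
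$L(\A,I\times\{\bot\},T\times\Gamma)$.
\end{proof}

We can now prove the main theorem of \cite{BBD}. There the language $L$ is
also assumed to be extensible.

\begin{theorem}\label{theorem.main}
The blocks of a sofic-Dyck shift form a visibly pushdown language. For every
factorial visibly pushdown language $L$, the shift $\B^{-1}(L)$ is
sofic-Dyck.
\end{theorem}
\begin{proof}
By Proposition~\ref{proposition.trim}(a), the set $\B(\X(\A))$ is of the
form $L(\A_S)$. It is visibly pushdown by
Proposition~\ref{proposition.translation}.

For the second statement, write $L=L(\A,I,T)$ by
Proposition~\ref{proposition.translation}. Then
Proposition~\ref{proposition.trim}(b) gives $L=\Fact(L)=L(\A_S)$, and
Lemma~\ref{lemma.compact} gives $\B^{-1}(L)=\X(\A_S)$.
\end{proof}

The version with forbidden words \cite[Theorem~2]{BBD} follows from the
standard fact that the visibly pushdown languages over $A$ are closed under
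complement and concatenation \cite{AM}.

\begin{theorem}
A shift is sofic-Dyck if and only if it equals $\X_F$ for some visibly
pushdown language $F$.
\end{theorem}
\begin{proof}
If $X$ is sofic-Dyck, take $F=A^*\setminus\B(X)$. Conversely,
$\X_F=\B^{-1}(L)$ for the factorial language $L=A^*\setminus A^*FA^*$. In
both cases Theorem~\ref{theorem.main} applies.
\end{proof}

The construction of \cite{BBD} is effective. To recover this, we trim by
successive deletions, as one does for graphs.

\begin{proposition}
Given $\A$, one can compute in polynomial time a Dyck automaton $\C$ with
$L(\C)=\B(\X(\A))$, and decide whether $\X(\A)$ is empty.
\end{proposition}
\begin{proof}
Start with all triples $(p,q,r)$, where $q\in Q$ and
$p,r\in Q\cup\{\infty\}$. Take all edges and pairs which project to $E$ and
$M$ and obey two rules. First, the ends of an internal edge have the same
frame, and so do $s(e)$ and $t(f)$ for a matched pair $(e,f)$. Second, call
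edges end in states of the form $(p,p,r)$, and return edges start in states
of the form $(p,r,r)$. Then repeatedly delete the following, together with
the edges and pairs which involve them:
\begin{itemize}
\item a state with no incoming edge or no outgoing edge;
\item a call edge into $(p,p,r)$, $r\neq\infty$, matched with no edge out of
  $(p,r,r)$;
\item a return edge out of $(p,r,r)$, $p\neq\infty$, matched with no edge
  into $(p,p,r)$.
\end{itemize}
This takes polynomial time. Let $\C$ be the result. By (F1), (F2) and the
mirror image of (F2), the automaton $\A_S$ of
Proposition~\ref{proposition.trim}(a) is present at the start and no part of
it is ever deleted. Hence $\B(\X(\A))\subseteq L(\C)$.

Let $\pi$ be a finite admissible path of $\C$ and $g$ an edge leaving its
last state. Then $\pi g$ is admissible, except possibly when $g$ is a return
and $\pi$ has an open call. In that case, by the two rules, $\pi$ ends in
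some $(p,r,r)$ and its last open call ends in $(p,p,r)$. This call is
matched with an edge $f$ out of $(p,r,r)$, and $\pi f$ is admissible. The
same holds on the left, so $\pi$ extends to a bi-infinite admissible path.
Hence $L(\C)\subseteq\B(\X(\A))$, and $\X(\A)$ is empty exactly when $\C$
has no state.
\end{proof}

\section{Zeta function of sofic-Dyck shifts}

A nonempty word $w$ is a \emph{periodic pattern} of a shift $X$ if
$\cdots www\cdots$ lies in $X$. With $p_n$ the number of periodic patterns
of length $n$, the \emph{zeta function} of $X$ is
$\zeta_X(z)=\exp\sum_{n\geq1}p_nz^n/n$.

Call a Dyck automaton \emph{forward deterministic} if a word without open
returns labels at most one admissible path out of each state. Call it
\emph{backward deterministic} if a word without open calls labels at most
one admissible path into each state. The formula of \cite[Theorem~3]{BBD} is
stated for a left reduced and a right reduced presentation. In a left
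reduced one, by definition, a call or internal edge is determined by its
source and label, and a return edge by these and a call edge matched with
it. So it is forward deterministic. Symmetrically, a right reduced one is
backward deterministic.

Given $\A$ and a word $w$, let $\mu(w)$ be the $Q\times Q$ matrix whose
entry $(p,q)$ is $1$ if $w$ labels an admissible path from $p$ to $q$, and
$0$ otherwise. Order $Q$, and let $\Lambda^\ell\mu(w)$ be the matrix of
$\ell\times\ell$ minors of $\mu(w)$. For a set $K$ of nonempty words, put
\[
K_\ell(z)=\sum_{w\in K}z^{|w|}\Lambda^\ell\mu(w),\qquad
Z_\A(K)=\prod_{\ell=1}^{|Q|}\det(\Id-K_\ell(z))^{(-1)^\ell}.
\]
Let $P$ be the set of primes. For $K=P$, $A_c$, $A_r$, $PA_c^*$, $A_r^*P$,
the matrices $K_\ell$ take the place of the matrices $H_{\otimes\ell}$ of
\cite{BBD} with $H=C$, $M_c$, $M_r$, $CM_c^*$, $M_r^*C$.

\begin{theorem}\label{theorem.zeta}
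If $X$ has a forward deterministic presentation $\A$ and a backward
deterministic presentation $\A'$, then
\[
\zeta_X(z)=
\frac{Z_\A(PA_c^*)\,Z_{\A'}(A_r^*P)\,Z_\A(A_c)\,Z_{\A'}(A_r)}{Z_\A(P)}.
\]
\end{theorem}
\begin{proof}
We work with power series in the noncommuting variables $A$. A set of words
is identified with its sum, and $U^*=(1-U)^{-1}$. Cutting words at their
open letters gives $A^*=(P^*A_r)^*P^*(A_cP^*)^*$. The identities
$(U+V)^*=(U^*V)^*U^*=U^*(VU^*)^*$ turn this into
\begin{equation}\label{equation.factor}
\begin{split}
A^*&=(P+A_r)^*\,(P^*)^{-1}\,(P+A_c)^*\\
   &=(A_r^*P)^*\,A_r^*\,(P^*)^{-1}\,A_c^*\,(PA_c^*)^*.
\end{split}
\end{equation}
The products $A_r^*P$ and $PA_c^*$ are unambiguous, so they are the sums of
the corresponding sets.

Let $\partial$ be the derivation $w\mapsto|w|w$. Let $\chi$ send a periodic
pattern $w$ to $z^{|w|}$ and any other word to $0$, and extend it termwise
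to series. Since $uv$ is a periodic pattern exactly when $vu$ is, we have
$\chi(UV)=\chi(VU)$. For $U$ with constant term $1$, put
$\lambda(U)=\chi(U^{-1}\partial U)$. From
\[
(UV)^{-1}\partial(UV)=V^{-1}(U^{-1}\partial U)V+V^{-1}\partial V
\]
we get $\lambda(UV)=\lambda(U)+\lambda(V)$. Hence
$\lambda(K^*)=-\lambda(1-K)=\chi(K^*\partial K)$ for any set $K$ of nonempty
words. In particular, $\lambda(A^*)=\sum_n p_nz^n=z(\log\zeta_X)'$.

On words without open returns, the map $\mu$ of $\A$ is multiplicative, and
$\mu(w)$ is the matrix of a partial map of $Q$. By
Lemma~\ref{lemma.compact}, such a nonempty word $w$ is a periodic pattern if
and only if $\mu(w)$ is not nilpotent. If $\mu(w)$ is nilpotent, then
$\det(\Id-\mu(w))=1$. If not, the partial map has a cycle, whose indicator
row vector is fixed by $\mu(w)$, and the determinant is $0$. Thus
\[
\chi(w)=z^{|w|}\bigl(1-\det(\Id-\mu(w))\bigr)
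=\sum_{\ell=1}^{|Q|}(-1)^{\ell+1}
 \trace\bigl(z^{|w|}\Lambda^\ell\mu(w)\bigr).
\]
Each $\Lambda^\ell$ is multiplicative by the Cauchy--Binet formula. So for
$K=P$, $A_c$ or $PA_c^*$, Jacobi's formula for the derivative of a
determinant gives
\[
\lambda(K^*)=\sum_{\ell=1}^{|Q|}(-1)^{\ell+1}
 \trace\bigl((\Id-K_\ell)^{-1}zK_\ell'\bigr)=z\,(\log Z_\A(K))'.
\]
The same holds for $\A'$ and $K=A_r$ or $A_r^*P$, with rows and columns
exchanged. Applying $\lambda$ to \eqref{equation.factor} shows that the two
sides of the theorem have the same logarithmic derivative. Both have
constant term $1$.
\end{proof}

For an arbitrary presentation, the same proof works with $\mu(w)$ the matrix
of the partial action of $w$ on nonempty sets of states, taken forwards for
$\A$ and backwards for $\A'$. So the reductions of \cite{BBD} are not needed
to obtain such a formula.

In \cite{BBD}, the matrix $H_{\otimes\ell}$ is defined through an automaton
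on $\ell$-tuples of distinct states. It therefore counts families of $\ell$
paths which are in distinct states after every letter. The minors require
this only at the two ends of the word. Paths may merge at a call and
separate at the return which closes it, and for this reason the change is
necessary.

\begin{example}\label{example.zeta}
Let $X$ be the full shift on one call $a$ and one return $b$, so that
$\zeta_X=1/(1-2z)$. The left reduction of its one-state presentation has two
states $0,1$, an unmatched edge $0\xrightarrow{b}0$, and four other edges
forming the matched pairs
\[
(0\xrightarrow{a}1,\ 1\xrightarrow{b}0),\qquad
(1\xrightarrow{a}1,\ 1\xrightarrow{b}1).
\]
The right reduction is its mirror image. Every prime acts as the identity,
while $\mu(a)$ has rank one. So $K_2=(c)$ for $K=P$, $PA_c^*$ and $A_r^*P$,
where $c=z^2+z^4+\cdots$ is the generating series of $P$. On the other hand,
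both states go to $1$ on reading $a$, so the three corresponding matrices
$H_{\otimes2}$ vanish. With them the formula would give
$1/((1-c)(1-2z))$.
\end{example}

\end{document}
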